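\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\Per}{Per}

\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[Aperiodic cellular automata]{Aperiodic 1D Toda cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nowhere vanishing solutions
$$\ZZ^2\ni(n_1,n_3)\longmapsto\tau(n_1,n_3)\in\FF_q\setminus\{0\}$$
of the {\bf discrete 1D Toda} equation
$$(T_1^{-1}T_3\tau)\cdot(T_1T_3^{-1}\tau)-(T_1^{-1}\tau)\cdot(T_1\tau)+\tau\cdot\tau=0 .$$
The algebro-geometric method gives them only under a genericity assumption, and gives only periodic ones. We first obtain solutions from a five-point equation, and then find three explicit {\bf substitutions} which preserve that equation. For every prime power $q\ge7$, primes included, this yields a continuum of nowhere vanishing solutions with no period in any direction, and infinitely many periodic ones. For $q=2,3,4$ there are exactly $0$, $1$ and $30$ nowhere vanishing solutions up to gauge. The case $q=5$ remains open.
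\end{abstract}

\maketitle

\section{Introduction}

A lattice equation over a finite field acts as a cellular automaton only as long as its evolution does not divide by zero. For the discrete Toda equation this is a severe restriction. Each new value of the $\tau$-function is one of $q$ elements, and the value $0$ has to be missed at every site of the plane.

The algebro-geometric method over finite fields was developed by Doliwa, Bia{\l}ecki and Klimczewski \cite{DBK} and by Bia{\l}ecki and Doliwa \cite{BD-KP,BD-hyp}. Bia{\l}ecki \cite{Bia} carried it over to the discrete 1D Toda equation. His $\tau$-function is free of zeros when the data are generic at every site, which is an assumption of the method. All such solutions are doubly periodic. Patterns in soliton solutions were studied in \cite{BN}, and ways of continuing an evolution through zeros in \cite{KMT,KTT}.

The same equation governs the number wall of a sequence, that is, the table of its Toeplitz determinants. Lunnon \cite{Lun} and Adiceam, Nesharim and Lunnon \cite{ANL} used a computer-generated substitution tiling to obtain an aperiodic wall over $\FF_3$ whose zeros are isolated. Walls with bounded blocks of zeros were then found in further characteristics \cite{GR,AB}, and by Lai and Sprang \cite{LS} in every odd one. These results bound the blocks of zeros but do not remove them. We know of no published aperiodic solution without zeros over any finite field.

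In this article we construct such solutions over $\FF_q$ for every $q\ge7$, with no genericity assumption. There is a continuum of them, they have no period in any direction, and none is produced by the method of \cite{Bia}. For $q\le4$ we list all nowhere vanishing solutions and find finitely many. Only $q=5$ is left undecided. The use of substitutions follows \cite{Lun,ANL}, but ours are given by formulas valid for infinitely many fields at once and are verified by hand. Our solutions fill the whole plane. They are not number walls of sequences, which have a boundary row.

Section \ref{sec:five} derives Toda solutions from a five-point equation. Section \ref{sec:subst} gives the substitutions. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:Ex} contains two examples.

\section{A five-point approach to the 1D Toda equation}\label{sec:five}

\subsection{Nonvanishing solutions}

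In the coordinates $m=n_1+n_3$, $n=n_3$ the discrete 1D Toda equation reads
\begin{equation}\label{eq:toda}
\tau_{m+1,n}\tau_{m-1,n}-\tau_{m,n+1}\tau_{m,n-1}=\tau_{m,n}^2 .
\end{equation}
A solution with values in a field $\KK$ is \emph{nonvanishing} if it has no zero on $\ZZ^2$. Two solutions are \emph{equivalent} if they differ by a gauge factor $c_0c_1^mc_2^nc_3^{mn}$ with $c_i\in\KK^*$. For a nonvanishing solution put
\begin{equation}\label{eq:UV}
U_{m,n}=\frac{\tau_{m+1,n}\tau_{m-1,n}}{\tau_{m,n}^2},\qquad
V_{m,n}=-\frac{\tau_{m,n+1}\tau_{m,n-1}}{\tau_{m,n}^2}.
\end{equation}
Then \eqref{eq:toda} says that $V=1-U$.

\begin{Lem}\label{lem:Y}
The map $\tau\mapsto U$ is a bijection from the equivalence classes of nonvanishing solutions onto the functions $U:\ZZ^2\to\KK\setminus\{0,1\}$ which satisfy
\begin{equation}\label{eq:Y}
\frac{U_{m,n+1}U_{m,n-1}}{U_{m,n}^2}=\frac{V_{m+1,n}V_{m-1,n}}{V_{m,n}^2},\qquad V=1-U.
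\end{equation}
\end{Lem}

\begin{proof}
After substituting \eqref{eq:UV}, the two sides of \eqref{eq:Y} are the same product of nine values of $\tau$. Conversely, let $U$ satisfy \eqref{eq:Y}. Choose $\tau$ on $\{0,1\}^2$ arbitrarily in $\KK^*$, which amounts to choosing the gauge. Extend it to the columns $m=0,1$ by the second formula in \eqref{eq:UV}, and then along all rows by the first. The function $-\tau_{m,n+1}\tau_{m,n-1}/\tau_{m,n}^2$ equals $V$ on two adjacent columns and obeys the same recurrence \eqref{eq:Y} in $m$. Hence it equals $V$ everywhere.
\end{proof}

Solved for $U_{m,n+1}$, equation \eqref{eq:Y} is a reversible local rule on the alphabet $\KK\setminus\{0,1\}$. Nonvanishing solutions are the histories on which this rule never fails. By a \emph{period} of a solution we mean a period of $U$.

\begin{Rem}
The nonvanishing solutions constructed in \cite{Bia} are doubly periodic. We use the notation of that paper. The group of divisor classes of degree zero is finite, so there are an integer $P\ge1$ and functions $h_i$ with divisors $P(A_i-A_0)$. After passing to a power, each $h_i$ equals $1$ at all the points $D_\beta,E_\beta$ and has leading coefficient $1$ at $A_0$. Uniqueness of the wave function gives $T_i^P\psi=h_i\psi$. Thus $T_i^P$ multiplies $T_1\tau/\tau$ by a constant, and so it fixes $U$.
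\end{Rem}

\subsection{General construction}

Let $\LL$ be a field and $z:\ZZ^2\to\LL$ a function. At a given site we write $z$ for the value there and
$$E=z_{m+1,n},\quad W=z_{m-1,n},\quad N=z_{m,n+1},\quad S=z_{m,n-1}.$$
The \emph{plaquette} $(m,n)$ is the unit square with lower left corner $(m,n)$.

\begin{Def}
The function $z$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] at every site
\begin{equation}\label{eq:five}
(E-W)(z^2-NS)=(N-S)(z^2-EW),
\end{equation}
\item[(R2)] the values at adjacent sites have different squares,
\item[(R3)] on every plaquette $z_{m+1,n}\ne z_{m,n+1}$ and $z_{m+1,n+1}\ne-z_{m,n}$.
\end{enumerate}
\end{Def}

These conditions are invariant under the transposition $(m,n)\mapsto(n,m)$ and the half-turn $(m,n)\mapsto(-m,-n)$.

\begin{Prop}\label{prop:toda}
Let $z$ be regular. Then
\begin{equation}\label{eq:U}
U=\frac{N^2-z^2}{(N-E)(N+W)}
\end{equation}
takes values in $\LL\setminus\{0,1\}$ and satisfies \eqref{eq:Y}. The function $z$ is determined by $U$ and by its own values on one plaquette.
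\end{Prop}

\begin{proof}
Equation \eqref{eq:five} states that the three polynomials $w^2-z^2$, $(w-E)(w+W)$ and $(w-N)(w+S)$ in $w$ are linearly dependent. By (R3) the last two have no common root. Hence
$$w^2-z^2=U\,(w-E)(w+W)+V\,(w-N)(w+S)$$
for unique $U,V\in\LL$, and $U+V=1$. Putting $w=N,-S,E,-W$ we get
\begin{equation}\label{eq:four}
\begin{aligned}
U&=\frac{N^2-z^2}{(N-E)(N+W)}=\frac{S^2-z^2}{(S+E)(S-W)},\\
V&=\frac{E^2-z^2}{(E-N)(E+S)}=\frac{W^2-z^2}{(W+N)(W-S)}.
\end{aligned}
\end{equation}
By (R2) neither $U$ nor $V$ is zero. Let
$$M_{m,n}=\frac{z_{m+1,n}-z_{m,n+1}}{z_{m+1,n+1}+z_{m,n}} .$$
Use the first expressions in \eqref{eq:four} at the site $(m,n)$ and the second ones at $(m,n+1)$ and $(m+1,n)$. The numerators cancel up to sign, and we obtain
$$\frac{U_{m,n+1}}{U_{m,n}}=\frac{M_{m,n}}{M_{m-1,n}},\qquad
\frac{V_{m+1,n}}{V_{m,n}}=\frac{M_{m,n}}{M_{m,n-1}}.$$
So both sides of \eqref{eq:Y} equal $M_{m,n}M_{m-1,n-1}/(M_{m-1,n}M_{m,n-1})$.

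Given $U$, $z$, one of $E,W$ and one of $N,S$, formulas \eqref{eq:four} determine the other two neighbours. Therefore the values on a plaquette determine those on the four adjacent plaquettes, and then all values.
\end{proof}

\subsection{Slopes and duality}

Suppose first that $\operatorname{char}\LL\neq2$. In this case we consider only functions $z$ without zeros. We attach to the horizontal and vertical edges the \emph{slopes}
$$a_{m,n}=z_{m+1,n}/z_{m,n},\qquad b_{m,n}=z_{m,n+1}/z_{m,n}.$$
Nonzero arrays $a,b$ are the slopes of some $z$ exactly when
\begin{equation}\label{eq:closed}
b_{m+1,n}/b_{m,n}=a_{m,n+1}/a_{m,n}.
\end{equation}
Condition (R2) says that no slope is $\pm1$. Let $h(x)=(x+1)/(x-1)$, so that $h(h(x))=x$ and $h(1/x)=-h(x)$. We have
$$\frac{h(a_{m,n})}{h(a_{m-1,n})}=\frac{z(E-W)+(z^2-EW)}{z(E-W)-(z^2-EW)} .$$
Hence, under (R2), equation \eqref{eq:five} is equivalent to
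\begin{equation}\label{eq:mult}
h(a_{m,n})/h(a_{m-1,n})=h(b_{m,n})/h(b_{m,n-1}).
\end{equation}
Condition (R3) becomes
\begin{equation}\label{eq:R3}
a_{m,n}\ne b_{m,n},\qquad a_{m,n}b_{m+1,n}\ne-1 .
\end{equation}
By \eqref{eq:closed} these two inequalities may also be written as $a_{m,n+1}\ne b_{m+1,n}$ and $b_{m,n}a_{m,n+1}\ne-1$.

\begin{Lem}\label{lem:dual}
Let $\operatorname{char}\LL\ne2$ and let $z$ be regular. Then
$$a^*_{m,n}=h(b_{m+1,n}),\qquad b^*_{m,n}=h(a_{m,n+1})$$
are the slopes of a regular function $z^*$.
\end{Lem}

\begin{proof}
The new slopes are finite and different from $0,\pm1$. Equation \eqref{eq:closed} for them is \eqref{eq:mult} for $z$ at $(m+1,n+1)$. Equation \eqref{eq:mult} for them is \eqref{eq:closed} for $z$. Finally, $h$ is injective, and $h(x)h(y)=-1$ only if $xy=-1$. This gives \eqref{eq:R3}.
\end{proof}

If $\operatorname{char}\LL=2$, the slopes are defined as differences:
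$$a_{m,n}=z_{m+1,n}+z_{m,n},\qquad b_{m,n}=z_{m,n+1}+z_{m,n}.$$
The four slopes around a plaquette then add up to zero. Condition (R2) says that no slope is zero. Condition (R3) says that a horizontal and a vertical side of a plaquette never have equal slopes. Since $(E+z)(W+z)=z^2+EW+z(E+W)$, equation \eqref{eq:five} is equivalent, under (R2), to
\begin{equation}\label{eq:wynn}
\frac1{a_{m,n}}+\frac1{a_{m-1,n}}+\frac1{b_{m,n}}+\frac1{b_{m,n-1}}=0 .
\end{equation}

In every characteristic, both regularity and $U$ depend only on the slopes. From now on we identify functions which have the same slopes. Thus $z$ is identified with $cz$ if $\operatorname{char}\LL\ne2$, and with $z+c$ if $\operatorname{char}\LL=2$.

\begin{Rem}
Equation \eqref{eq:wynn} is Wynn's cross rule \cite{Wynn}. The pair $(z,z^*)$ solves a form of Hirota's discrete sine-Gordon equation \cite{Hir}. Five-point equations such as \eqref{eq:mult}, and their dualities, belong to the theory of discrete Toda systems on quad-graphs \cite{BS,Sur}. The new ingredient here is the self-similarity described next.
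\end{Rem}

\section{Substitutions for the five-point equation}\label{sec:subst}

For a finite set $\A\subset\LL$, let $X(\A)$ be the set of regular functions with all slopes in $\A$. Let $T^v$ denote translation by $v\in\ZZ^2$, and let $\Per z=\{v: T^vz=z\}$ be the group of periods of the slopes. Each of the following subsections defines \emph{admissible} sets $\A$, a factor $d\in\{2,3\}$, and a substitution $\sigma$. It will be clear from the formulas that $\sigma$ is injective and that $\sigma T^v=T^{dv}\sigma$.

\subsection{Doubling in characteristic different from two}\label{sec:dbl}

Let $\iota\in\LL$ satisfy $\iota^2=-1$, let $d=2$, and put
$$\varphi(x)=\frac{\iota x+1}{x+\iota}.$$
Direct calculation gives
\begin{equation}\label{eq:phi}
h(\varphi(x))=-\iota\,h(x),\qquad h(\varphi(x)/\iota)=\iota x,\qquad \varphi(-1/x)=-\varphi(x).
\end{equation}
The maps $\varphi$, $x\mapsto1/x$ and $x\mapsto\iota x$ permute the six points $0,\infty,\pm1,\pm\iota$. We call $\A$ admissible if it avoids these points and is stable under the three maps. Define $z'=\sigma z$ by
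\begin{equation}\label{eq:dbl}
\begin{aligned}
z'_{2m,2n+1}&=\varphi(b_{m,n}),&\qquad z'_{2m+1,2n+1}&=\iota,\\
z'_{2m,2n}&=1,& z'_{2m+1,2n}&=\varphi(a_{m,n}).
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:dbl}
If $\A$ is admissible and $z\in X(\A)$, then $\sigma z\in X(\A)$ and $\Per\sigma z\subset2\ZZ^2$.
\end{Lem}

\begin{proof}
The slopes of $z'$ are $\varphi(x)^{\pm1}$ and $(\varphi(x)/\iota)^{\pm1}$, where $x$ is a slope of $z$. They lie in $\A$, and (R2) follows.

At a site with coordinates of different parity we have $E=W$ and $N=S$, so \eqref{eq:five} holds. At the other sites we use \eqref{eq:mult} and \eqref{eq:phi}. At $(2m,2n)$ the two sides of \eqref{eq:mult} for $z'$ are $-h(a_{m,n})/h(a_{m-1,n})$ and $-h(b_{m,n})/h(b_{m,n-1})$. They are equal by \eqref{eq:mult} for $z$. At $(2m+1,2n+1)$ they are $-b_{m+1,n}/b_{m,n}$ and $-a_{m,n+1}/a_{m,n}$, which are equal by \eqref{eq:closed}.

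One diagonal of each plaquette carries the values $1$ and $\iota$, so it satisfies (R3). For the other diagonal, (R3) requires
\begin{gather*}
\varphi(a_{m,n})\ne\varphi(b_{m,n}),\qquad \varphi(a_{m,n+1})\ne\varphi(b_{m+1,n}),\\
\varphi(a_{m,n})\ne-\varphi(b_{m+1,n}),\qquad \varphi(b_{m,n})\ne-\varphi(a_{m,n+1}).
\end{gather*}
These follow from \eqref{eq:R3} and the last identity in \eqref{eq:phi}.

Let $v$ be a period of $z'$, so that $z'_{y+v}=c\,z'_y$ for all $y\in\ZZ^2$. Then $c=z'_v$ and $c^2=z'_{2v}=1$. Outside $2\ZZ^2$ the function $z'$ never takes the values $\pm1$. Hence $v\in2\ZZ^2$.
\end{proof}

\subsection{Tripling in characteristic different from two}\label{sec:tri}

Let $\omega\in\LL$ satisfy $\omega^2+\omega+1=0$, so that $\omega=1$ in characteristic $3$, and let $d=3$. We call $\A$ admissible if it avoids $0$ and $1$ and is stable under $x\mapsto1/x,\ -x,\ \omega x,\ x^3$. In characteristic $3$ we also require $x^2\ne-1$ on $\A$. Note that $x^6\ne1$ for $x\in\A$.

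Define $z'=\sigma z$ by placing the block
\begin{equation}\label{eq:tri}
\begin{array}{ccc}
-\omega^2z& z^2/N& \omega z\\[2pt]
z^2/W& z& z^2/E\\[2pt]
\omega z& z^2/S& -\omega^2z
\end{array}
\end{equation}
with its centre at $(3m,3n)$. Here $z,E,W,N,S$ are the values of $z$ at and around $(m,n)$. The rule commutes with the transposition and the half-turn.

\begin{Lem}\label{lem:tri}
If $\A$ is admissible and $z\in X(\A)$, then $\sigma z\in X(\A)$. If moreover $z\in\sigma X(\A)$, then $\Per\sigma z\subset3\ZZ^2$.
\end{Lem}

\begin{proof}
Every slope of $z'$ has the form $x^3$ or $\pm\omega^jx^{\pm1}$, where $x$ is a slope of $z$. So it lies in $\A$, and (R2) holds. We give positions relative to $(3m,3n)$ and normalise $z_{m,n}=1$, so that $E=a_{m,n}$.

By symmetry it suffices to check \eqref{eq:five} at four sites. At $(0,0)$ it is the equation for $z$ divided by $EWNS$. For the other three sites the table lists the value of $z'$, the values at its neighbours, and the common value of the two sides of \eqref{eq:five}.
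$$
\begin{array}{c|c|cccc|c}
\text{site}&z'&\text{east}&\text{west}&\text{north}&\text{south}&\text{both sides}\\ \hline
(1,0)&1/E&E^2&1&\omega&-\omega^2&E^2-E^{-2}\\[4pt]
(1,1)&\omega&-\omega^2E&1/N&-\omega^2N&1/E&\frac{-\omega^2(\omega^2EN+1)(E+N)}{EN}\\[6pt]
(1,-1)&-\omega^2&\omega E&1/S&1/E&\omega S&\frac{\omega(\omega ES-1)(E-S)}{ES}
\end{array}
$$

By symmetry it also suffices to check (R3) on four plaquettes.
\begin{itemize}
\item On $(0,0)$ it reads $E\ne N$ and $\omega\ne-1$.
\item On $(0,-1)$ it reads $-\omega^2\ne1$ and $E\ne-S$.
\item On $(1,0)$ both inequalities read $E^2\ne\omega$, which holds since $E^6\ne1$.
\item The plaquette $(1,1)$ carries the values of $z$ on the plaquette $(m,n)$, multiplied by $\omega$ on one diagonal and by $-\omega^2$ on the other.
\end{itemize}
Thus $z'\in X(\A)$.

Suppose that $v\notin3\ZZ^2$ is a period of $z'$. By \eqref{eq:tri} the relations
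$$z'_{y+(1,1)}=\omega z'_y,\qquad z'_{y+(1,-1)}=-\omega^2z'_y$$
hold for $y\in3\ZZ^2$. Hence they hold for $y\in3\ZZ^2+v$. Changing the sign of $v$ and transposing if necessary, we may assume that $v\equiv(1,0)$, $(1,1)$ or $(1,-1)$ modulo $3$. In these three cases the first, the second and the first relation give, respectively,
$$-\omega^2E^2=\omega,\qquad E^2/\omega=-\omega^2,\qquad -E^2/\omega^2=\omega$$
for all $m,n$. In each case all horizontal slopes of $z$ have the same square.

Now let $z=\sigma z^\circ$ with $z^\circ\in X(\A)$, and let $x$ be a horizontal slope of $z^\circ$. Then $1/x$, $x^3$ and $-\omega x$ are horizontal slopes of $z$. So $x^{-2}=x^6=\omega^2x^2$, which gives $x^8=1$ and $x^4=\omega$. Then $\omega^2=1$, so the characteristic is $3$ and $x^4=1$. This contradicts admissibility.
\end{proof}

\subsection{Doubling in characteristic two}\label{sec:two}

Let $d=2$. We call $\A$ admissible if $x^4\ne x$ on $\A$ and $\A$ is stable under $x\mapsto x+1$ and $x\mapsto1/x$. Put $\chi(x)=x/(1+x)$, so that
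\begin{equation}\label{eq:chi}
\frac1{\chi(x)}=1+\frac1x,\qquad\frac1{1+\chi(x)}=1+x,\qquad\chi(1/x)=1+\chi(x).
\end{equation}
Define $z'=\sigma z$ by
\begin{equation}\label{eq:two}
\begin{aligned}
z'_{2m,2n+1}&=\chi(b_{m,n}),&\qquad z'_{2m+1,2n+1}&=1,\\
z'_{2m,2n}&=0,& z'_{2m+1,2n}&=\chi(a_{m,n}).
\end{aligned}
\end{equation}
We call a site \emph{mixed} if its coordinates have different parity. At a mixed site of $z'$ the two horizontal edges have a common slope $s$, and the two vertical edges have slope $s+1$.

\begin{Lem}\label{lem:two}
If $\A$ is admissible and $z\in X(\A)$, then $\sigma z\in X(\A)$. If moreover $z\in\sigma X(\A)$, then $\Per\sigma z\subset2\ZZ^2$.
\end{Lem}

\begin{proof}
The slopes of $z'$ are $\chi(x)$ and $1+\chi(x)$, where $x$ is a slope of $z$. They lie in $\A$. At a mixed site the terms of \eqref{eq:wynn} cancel in pairs. By \eqref{eq:chi}, equation \eqref{eq:wynn} for $z'$ at $(2m,2n)$ is the same equation for $z$ at $(m,n)$. At $(2m+1,2n+1)$ it says that the slopes of $z$ around the plaquette $(m,n)$ add up to zero. One diagonal of each plaquette of $z'$ carries $0$ and $1$. The other carries $\chi(x)$ and $\chi(x')$, where $x,x'$ are the slopes of a horizontal and a vertical side of one plaquette of $z$. Since $x\ne x'$, condition (R3) holds.

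Let $z\in\sigma X(\A)$, and suppose that $z'_{y+v}=z'_y+c$ for all $y$, with $v\notin2\ZZ^2$. Up to transposition there are two cases.

If $v\equiv(1,0)\bmod2$, then $\chi(a_{m,n})=c$ and $\chi(b_{m,n})=1+c$ for all $m,n$. So $z$ has constant slopes $a,b$, and $ab=1$ by \eqref{eq:chi}. At a mixed site of $z$ we see that $a+b=1$. Then $a^2+a+1=0$, contrary to $a^4\ne a$.

If $v\equiv(1,1)\bmod2$, then $c=1$. A mixed site $y$ of $z'$ carries $\chi(x)$, where $x$ is the slope of $z$ on the edge with midpoint $y/2$. By \eqref{eq:chi}, translating the midpoint of an edge by $v/2$ therefore inverts the slope of $z$. This translation takes the four edges at a site to the four sides of a plaquette. Apply it at a mixed site of $z$. We get a plaquette of $z$ whose vertical sides have slope $1/s$ and whose horizontal sides have slope $1/(s+1)$, for some $s\in\A$. Every plaquette has a mixed corner, so $1/s+1/(s+1)=1$. Then $s^2+s+1=0$, again a contradiction.
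\end{proof}

\begin{Rem}
The three formulas were suggested by the change $t\mapsto t^d$ of the spectral parameter, followed by Darboux transformations. A rescaling $t\mapsto t^2$ also underlies the functional equation of \cite{LS}. The proofs do not use this interpretation.
\end{Rem}

\section{Aperiodic solutions of the 1D Toda equation}\label{sec:main}

\subsection{Iterating a substitution}

\begin{Prop}\label{prop:iter}
Let $\A$ be a nonempty admissible set for one of the three substitutions. Then $X(\A)$ contains infinitely many doubly periodic functions, and a continuum of functions $z$ with $\Per z=\{0\}$.
\end{Prop}

\begin{proof}
Write $X=X(\A)$. Since $\sigma$ is injective and $\sigma T^v=T^{dv}\sigma$, we have $\Per\sigma z\cap d\ZZ^2=d\Per z$. Lemmas \ref{lem:dbl}--\ref{lem:two} then give, by induction,
\begin{equation}\label{eq:per}
\Per\sigma^{k+1}z=d^k\Per\sigma z\subset d^k\ZZ^2,\qquad z\in X,\quad k\ge0.
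\end{equation}

Take $x\in\A$ and define
\begin{equation}\label{eq:seed}
z^\circ_{m,n}=\begin{cases}x^{m-n}&\text{if }\operatorname{char}\LL\ne2,\\ mx+n(x+1)&\text{if }\operatorname{char}\LL=2.\end{cases}
\end{equation}
Its slopes are constant, equal to $x,1/x$ in the first case and to $x,x+1$ in the second. So $z^\circ\in X$, and $\Per\sigma z^\circ\supset d\ZZ^2$. By \eqref{eq:per} the functions $\sigma^kz^\circ$, $k\ge1$, are doubly periodic and pairwise distinct.

Through the slopes, $X$ is a closed subset of the compact space $(\A\times\A)^{\ZZ^2}$, and $\sigma$ is continuous. Let $\Omega_k$ be the union of all translates of $\sigma^kX$. There are at most $d^{2k}$ distinct translates, so $\Omega_k$ is compact. These sets are nonempty and decreasing. Hence $\Omega=\bigcap_k\Omega_k$ is nonempty, compact and translation invariant. By \eqref{eq:per} no element of $\Omega$ has a nonzero period.

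Choose a minimal nonempty closed invariant subset of $\Omega$. If it had an isolated point, it would coincide with the orbit of that point. It would then be discrete and compact, hence finite, and its elements would have nonzero periods. So it is a perfect set, and it has the cardinality of the continuum.
\end{proof}

\subsection{Fields with at least seven elements}

\begin{Thm}
Let $q\ge7$ be a prime power. Over $\FF_q$ the discrete 1D Toda equation has
\begin{enumerate}
\item a continuum of pairwise inequivalent nonvanishing solutions with no nonzero period,
\item infinitely many pairwise inequivalent doubly periodic nonvanishing solutions.
\end{enumerate}
\end{Thm}

\begin{proof}
The following cases cover all $q\ge7$. In each of them $\A$ is nonempty and admissible.
$$
\begin{array}{l|c|c|c}
q&\LL&\text{Section}&\A\\ \hline
q\ \text{even},\ q\ge8&\FF_q&\ref{sec:two}&\{x: x^4\ne x\}\\
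q\equiv1\bmod4,\ q\ge9&\FF_q&\ref{sec:dbl}&\{x: x^5\ne x\}\\
q=3^k,\ k\ge3\ \text{odd}&\FF_q&\ref{sec:tri}&\FF_q\setminus\FF_3\\
q\equiv7\bmod12&\FF_{q^2}&\ref{sec:tri}&\{x:x^6=-1\}\\
q\equiv11\bmod12&\FF_{q^2}&\ref{sec:tri}&\{x:x^6=-1\}
\end{array}
$$
For $z\in X(\A)$ let $U(z)$ be the function \eqref{eq:U} computed from $z$ in the first four cases, and from the dual $z^*$ of Lemma \ref{lem:dual} in the last one.

We claim that $U(z)$ takes values in $\FF_q$. This is clear when $\LL=\FF_q$. If $q\equiv7\bmod12$, then $x^q=-x$ for all $x\in\A$. If $q\equiv11\bmod12$, then $x^q=1/x$, and so $h(x)^q=-h(x)$. In both cases the Frobenius map $x\mapsto x^q$ changes the sign of every slope that is used. In terms of slopes, \eqref{eq:U} reads
$$U_{m,n}=\frac{b_{m,n}^2-1}{(b_{m,n}-a_{m,n})\,(b_{m,n}+1/a_{m-1,n})},$$
and this expression is unchanged when all slopes change sign. The claim follows. By Proposition \ref{prop:toda} and Lemma \ref{lem:Y}, $U(z)$ defines a class of nonvanishing solutions over $\FF_q$.

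The map $z\mapsto U(z)$ commutes with translations. It is at most $|\A|^4$-to-one, by the last statement of Proposition \ref{prop:toda} and the injectivity of $z\mapsto z^*$. If $v\ne0$ is a period of $U(z)$, then all the functions $T^{jv}z$ have the same image. Two of them coincide, so $z$ has a nonzero period. Both assertions now follow from Proposition \ref{prop:iter}.
\end{proof}

\begin{Rem}
Given a solution $\tau(n_1,n_3)$ of the Toda equation, the function $\tau(n_1-n_2,n_3+n_2)$ solves the discrete KP equation with the constraint $T_1T_2T_3^{-1}\tau=\tau$ of \cite{Bia}. The Theorem therefore also gives nonvanishing solutions of the discrete KP equation outside the algebro-geometric class.
\end{Rem}

\begin{Rem}
The argument needs $\A$, but not $\LL$, to be finite. Take $\LL=\CC$ and $\A=\{x:x^6=-1\}$. The dual slopes are purely imaginary, so $U$ is real. We obtain real nonvanishing solutions with no nonzero period for which $U$ takes only finitely many values.
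\end{Rem}

\subsection{Small fields}

The Theorem fails for $q\le4$. The uniqueness of the pattern for $q=3$ was already noted in \cite{Lun}.

\begin{Prop}
The number of equivalence classes of nonvanishing solutions is $0$ over $\FF_2$, $1$ over $\FF_3$ and $30$ over $\FF_4$. All these solutions are doubly periodic.
\end{Prop}

\begin{proof}
We use Lemma \ref{lem:Y}. Over $\FF_2$ there is no possible value of $U$. Over $\FF_3$ the only one is $-1$, and a constant $U$ satisfies \eqref{eq:Y}.

Over $\FF_4$ write $U=\omega^s$ and $V=\omega^{-s}$ with $s=\pm1$. Equation \eqref{eq:Y} says that the sum of $s$ over the four neighbours of a site is congruent modulo $3$ to its value at that site. Equivalently, every site has exactly one or exactly four neighbours of its own sign. Call it \emph{full} in the second case.

If both ends of a side of a plaquette are full, then each of the other two corners has two neighbours of its own sign, and so it is full too. This spreads over the plane and gives the two constant solutions. Otherwise no two full sites are adjacent. Each connected set of sites of equal sign is then a domino or a cross of five sites.

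Suppose that there is a cross, centred at the origin and of sign $+$. The sites $(1,1)$, $(2,0)$ and $(0,2)$ have sign $-$, and so does exactly one of $(2,1)$, $(1,2)$. That site has two neighbours of its own sign, so it is the centre of a cross. The same argument applies in each quadrant. The four crosses obtained are disjoint, and each covers one of the sites $(\pm2,0)$, $(0,\pm2)$. So their centres are either $\pm(2,1),\pm(1,-2)$ or $\pm(1,2),\pm(2,-1)$. Each of these crosses has the original one as a neighbour, so the same alternative holds for it. By induction the centres form a lattice of index $5$, the crosses tile the plane, and their signs alternate. Every such tiling satisfies the rule. There are $2\cdot5\cdot2=20$ of them.

Suppose that there is no cross. The two sites next to a long side of a domino are adjacent and of equal sign, so they form a parallel domino. We get an infinite stack of dominoes with alternating signs, and this forces the neighbouring stacks. Up to translation and transposition, $s=(-1)^{n+\lfloor m/2\rfloor}$. This gives $8$ solutions, and the total is $2+20+8=30$.
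\end{proof}

\begin{Rem}
Over $\FF_5$ every element is $0$, $\pm1$ or $\pm\iota$, so Section \ref{sec:dbl} gives nothing. We do not know whether there are infinitely many classes of nonvanishing solutions over $\FF_5$.
\end{Rem}

\section{Examples}\label{sec:Ex}

In the tables $m$ increases to the right and $n$ upward. Each table shows one period, and \eqref{eq:Y} can be checked on it directly.

\begin{Ex}{Tripling over $\FF_7$.}

Take $\omega=2$, an element $\iota\in\FF_{49}$ with $\iota^2=-1$, and $z^\circ_{m,n}=\iota^{m-n}$. For $-1\le m,n\le1$ the function $\sigma z^\circ$ and the corresponding $U$ are
$$
\sigma z^\circ:\ \begin{array}{ccc}3&\iota&2\\ \iota&1&-\iota\\ 2&-\iota&3\end{array}
\qquad\qquad
U:\ \begin{array}{ccc}4&2&4\\6&4&6\\4&2&4\end{array}
$$
Translation by $(3,0)$ multiplies $\sigma z^\circ$ by $\iota$, and translation by $(0,3)$ multiplies it by $-\iota$. The function $U$ has period $3$ in both variables. It takes values in $\FF_7\setminus\{0,1\}$, although $z$ does not.
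\end{Ex}

\begin{Ex}{Doubling over $\FF_{13}$.}

Take $\iota=5$. The map $\varphi$ acts on $\A$ as the product of cycles $(2\ 9\ 7\ 3)(4\ 11\ 10\ 6)$. Start from $z^\circ_{m,n}=2^{m-n}$, with slopes $a=2$ and $b=7$. With the origin in the lower left corner, the first two steps give
$$
\sigma z^\circ:\ \begin{array}{cc}3&5\\1&9\end{array}
\qquad\qquad
U:\ \begin{array}{cc}9&8\\10&2\end{array}
$$
and
$$
\sigma^2z^\circ:\ \begin{array}{cccc}7&5&3&5\\1&4&1&10\\2&5&9&5\\1&7&1&2\end{array}
\qquad\qquad
U:\ \begin{array}{cccc}2&6&9&5\\4&2&7&5\\5&12&12&4\\7&12&10&9\end{array}
$$
In both examples every limit point of the sequence $\sigma^kz^\circ$ lies in the set $\Omega$ from the proof of Proposition \ref{prop:iter}. It therefore defines a nonvanishing solution with no nonzero period.
\end{Ex}

\end{document}
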